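\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\L{{\bf L}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\P{{\cal P}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\E{{\cal E}}
\def\O{{\cal O}}
\def\C{{\cal C}}
\def\TD{\widetilde{\cal D}}
\def\TV{\hbox{\rm Tot.Var.}}
\def\meas{\hbox{\rm meas}}
\def\osc{\hbox{\rm osc}}
\def\ov{\overline}
\def\W{\hbox{$({\bf W}_\alpha)$}}
\def\v{\vskip 1em}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\endproof{\hfill$\square$\goodbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Sharp Intermediate Domains for Scalar Conservation Laws and $2\times 2$ Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a genuinely nonlinear conservation law with bounded, compactly supported initial data, the total variation of the solution is at most of order $t^{-1}$. We ask for which data this bound improves to $t^{\alpha-1}$. In the scalar case we give a necessary and sufficient condition for every $0<\alpha<1$, in terms of a one-sided maximal function. For Glimm--Lax solutions of $2\times2$ systems and $\alpha>1/2$, we prove that the faster rate holds if and only if the data lie in the class $\P_\alpha$ of Ancona, Bressan, Marconi and Talamini. The threshold $1/2$ is sharp. For systems we also obtain a sufficient condition, valid for every $\alpha$, which is strictly weaker than the one previously known.
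\end{abstract}

\section{Introduction}
\label{sec:1}
Consider the Cauchy problem
\bel{claw} u_t+f(u)_x~=~0,\qquad\qquad u(0,\cdot)~=~\ov u.\eeq
Throughout the paper, initial data are bounded and have compact support. We work in two settings. In the first, (\ref{claw}) is a scalar law with $f\in\C^2$, $f''>0$, and $u(t)=S_t\ov u$ is its entropy solution. In the second, (\ref{claw}) is a strictly hyperbolic, genuinely nonlinear $2\times 2$ system, $\|\ov u\|_{\L^\infty}$ is small, and $u$ is a solution of the type constructed by Glimm and Lax \cite{GL, BCM}. In both cases $\TV\{u(t)\}\le C/t$ for $0<t\le1$. For $0<\alpha<1$, call $\TD_\alpha$ the set of initial data which admit such a solution with
\bel{dec}\sup_{0<t\le1}~t^{1-\alpha}\,\TV\{u(t)\}~<~+\infty.\eeq

These domains were studied by Ancona, Bressan, Marconi and Talamini \cite{ABMT}, as nonlinear counterparts of the fractional domains of an analytic semigroup. Following them, we write $\ov u\in\P_\alpha$ if there is a constant $C$ with the following property.
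\begin{itemize}
\item[{\bf (P$_\alpha$)}] {\it For each $\lambda\in\,]0,1]$ one can find $v\in\L^1(\R)$ with
$$\TV\{v\}~\le~C\lambda^{\alpha-1},\qquad\qquad\meas\{v\ne\ov u\}~\le~C\lambda^\alpha .$$}
\end{itemize}
The main theorem of \cite{ABMT} gives the inclusion $\P_\alpha\subseteq\TD_\alpha$ for a scalar law when $\alpha>1/2$. A counterexample in the same paper excludes it for $\alpha\le1/2$.

For $2\times2$ systems, Bressan, Marconi and Vaidya \cite{BMV} showed that the solutions satisfying (\ref{dec}) form a H\"older continuous semigroup. They proved (\ref{dec}), for any $0<\alpha<1$, under a stronger assumption $({\bf \widetilde P}_\alpha)$, in which the exceptional set must consist of at most $C\lambda^{\alpha-1}$ intervals. Cheng, Faile and Krupa \cite{CFK} then established the uniqueness of Glimm--Lax solutions for data in any fractional Sobolev space. Such regularity, however, does not imply (\ref{dec}); see \cite[Section 3]{ABMT}.

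The conditions for (\ref{dec}) found in these works are only sufficient. Our aim is to determine $\TD_\alpha$ itself. We use two maximal functions:
\bel{Mdef}\M\ov u(x)~\doteq~\sup_{a<x<b}~{2\over b-a}\left({1\over x-a}\int_a^x\ov u\,dy-{1\over b-x}\int_x^b\ov u\,dy\right)^{\!+},\eeq
\bel{shdef}\ov u^\sharp(x)~\doteq~\sup_{I\ni x}~{1\over|I|^2}~\inf_c\int_I|\ov u-c|\,dy .\eeq
In (\ref{shdef}), $I$ ranges over bounded open intervals, $|I|$ is the length, and $\ov u$ can be vector valued. We write $(a)^\pm=\max\{\pm a,0\}$. For a function $g\ge0$, consider the weak type bound
\begin{itemize}
\item[\W] {\it There is a constant $C$ such that $\meas\{g>\lambda\}\le C\lambda^{-\alpha}$ for all $\lambda\ge1$.}
\end{itemize}
Our main results are as follows. For a scalar law (Theorem~\ref{t:scalar}),
\bel{r1}\ov u\in\TD_\alpha\quad\Longleftrightarrow\quad\M\ov u~\hbox{ satisfies }\W,\qquad\qquad0<\alpha<1.\eeq
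For a $2\times2$ system (Theorem~\ref{t:sys}),
\bel{r2}\ov u^\sharp~\hbox{ satisfies }\W\quad\Longrightarrow\quad\ov u\in\TD_\alpha,\qquad\qquad0<\alpha<1.\eeq
In both settings,
\bel{r3}\ov u\in\TD_\alpha\quad\Longleftrightarrow\quad\ov u\in\P_\alpha,\qquad\qquad1/2<\alpha<1.\eeq
For systems, the smallness required of $\|\ov u\|_{\L^\infty}$ depends only on $f$ and $\alpha$.

By (\ref{r3}), the theorem of \cite{ABMT} has a converse, and both directions extend to $2\times2$ systems with no bound on the number of intervals. The hypothesis in (\ref{r2}) is strictly weaker than $({\bf \widetilde P}_\alpha)$ for every $\alpha$. When $\alpha\le1/2$, the scalar domain $\TD_\alpha$ is not invariant under $\ov u\mapsto-\ov u$, so that a one-sided condition such as (\ref{r1}) is unavoidable. For systems with $\alpha\le1/2$, the condition in (\ref{r2}) is not necessary in general, and we do not obtain a characterization.

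The paper is arranged as follows. Section~\ref{s:2} relates the maximal functions to $\P_\alpha$. Section~\ref{s:3} contains the example which shows the loss of symmetry. The scalar case is settled in Section~\ref{s:4}. Section~\ref{s:5} introduces a family of one-sided entropies for a $2\times2$ system. In Section~\ref{s:6} these are used to estimate a solution on strips bounded by backward characteristics. The theorem for systems is proved in Section~\ref{s:7}.

Several tools are borrowed from the literature. The function $\ov u^\sharp$ is Calder\'on's maximal function \cite{Cal, DS}, while $\M\ov u$ measures the opening of paraboloids touching a graph from below, as in \cite{CC}. Entropies cut along a level line of a Riemann invariant appear in \cite{PT}, see also \cite{AMT}, and in Dafermos' analysis of $\L^1$ data \cite[Section 12.8]{Daf}. Lemma~\ref{l:L1} is a local version of the estimates given there for solutions with small variation. For the general theory we refer to \cite{B, Daf}.

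\section{Two maximal functions}
\label{s:2}
In the scalar case we call $U$ a primitive of $\ov u$.

\begin{lemma}\label{l:max}
\begin{itemize}
\item[(i)] For $\lambda\ge0$, one has $\M\ov u(x)\le\lambda$ if and only if there exists $p\in\R$ such that
\bel{touch}U(y)~\ge~U(x)+p(y-x)-{\lambda\over2}(y-x)^2\qquad\hbox{for all }y\in\R.\eeq
\item[(ii)] $\M\ov u\le C\,\ov u^\sharp$ almost everywhere, with an absolute constant $C$.
\item[(iii)] Let $g=\M\ov u$ or $g=\ov u^\sharp$, and $0<\alpha<1$. Then $g$ satisfies \W\ if and only if
$$\sup_{0<t\le1}~t^{1-\alpha}\int\min\{g,1/t\}\,dx~<~+\infty.$$
\end{itemize}
\end{lemma}

{\bf Proof.} The inequality $\M\ov u(x)\le\lambda$ says that no chord of $U(y)+\lambda y^2/2$ ending at $x$ has a larger slope than a chord starting at $x$. This is equivalent to the existence of a supporting line at $x$, proving (i).

The averages of $\ov u$ over $]x,x+h[$ and $]x,x+h/2[$ differ by at most $Ch\,\ov u^\sharp(x)$. If $x$ is a Lebesgue point, a telescopic sum shows that the first average is within $Ch\,\ov u^\sharp(x)$ of $\ov u(x)$. The same holds on the left of $x$, and (ii) follows.

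At distance $d$ from the convex hull of the support of $\ov u$ one has $g\le2\|\ov u\|_{\L^1}/d^2$. Hence $\min\{g,1\}$ is integrable. Part (iii) now follows from Chebyshev's inequality and the identity $\int\min\{g,1/t\}\,dx=\int\min\{g,1\}\,dx+\int_1^{1/t}\meas\{g>\lambda\}\,d\lambda$.
\endproof

\v
The condition $({\bf \widetilde P}_\alpha)$ of \cite{BMV} requires, for each $\lambda\in\,]0,1]$, an open set $V^\lambda$ of measure $\le C\lambda^\alpha$, made of at most $C\lambda^{\alpha-1}$ intervals, outside which $\ov u$ has variation $\le C\lambda^{\alpha-1}$.

\begin{prop}\label{p:P}
The function $\ov u^\sharp$ satisfies \W\ in each of the following cases:
\begin{itemize}
\item[(i)] $\ov u\in\P_\alpha$ and $1/2<\alpha<1$;
\item[(ii)] $\ov u$ satisfies $({\bf \widetilde P}_\alpha)$ and $0<\alpha<1$.
\end{itemize}
\end{prop}

{\bf Proof.} {\bf 1.} Consider the seminorm $\Omega(v,I)\doteq|I|^{-1}\inf_c\int_I|v-c|\,dx$. For $0<t\le1$, the set $\{\ov u^\sharp>1/t\}$ is the union of the intervals with $\Omega(\ov u,I)>|I|/t$. By Vitali's lemma it suffices to prove that $\sum_k|I_k|\le Ct^\alpha$ for any finite, disjoint family of such intervals.

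\v
{\bf 2.} For any $v\in BV$ we have
$$|I|\,\Omega(v,I)~\le~\TV\{v;I\}\cdot\meas\bigl(I\cap\{v\ne0\}\bigr).$$
Indeed, one can take $c=0$ if $v$ vanishes somewhere in $I$, and any value of $v$ otherwise. Using $\min\{a,b\}\le\sqrt{ab}$ and the Cauchy--Schwarz inequality, we obtain
\bel{CS}\sum_k\min\Big\{{|I_k|\over t},\,\Omega(v,I_k)\Big\}~\le~\Big(t^{-1}\,\TV\{v\}\cdot\meas\{v\ne0\}\Big)^{1/2}.\eeq
In case (i), let $v_q$ be the function given by {\bf (P$_\alpha$)} for $\lambda=2^{-q}t$, $q\ge0$. After projecting its values on the ball of radius $\|\ov u\|_{\L^\infty}$, we have $\ov u=v_0+\sum_q(v_{q+1}-v_q)$ in $\L^1$. Applying (\ref{CS}) to each difference,
$$\sum_k{|I_k|\over t}~\le~\TV\{v_0\}+Ct^{-1/2}\sum_{q\ge0}(2^{-q}t)^{\alpha-1/2}~\le~C'\,t^{\alpha-1}.$$

\v
{\bf 3.} In case (ii), observe that $|I_k|\le t\|\ov u\|_{\L^\infty}$. The intervals which meet $V^t$ thus lie in a neighborhood of $V^t$ of measure $\le Ct^\alpha$. The others satisfy $|I_k|\le t\,\TV\{\ov u;I_k\}$, so their total length is also $\le Ct^\alpha$.
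\endproof

\begin{remark}\label{r:strict}{\rm
Let $E_n$ be the union of the intervals $[i2^{-n},\,i2^{-n}+3^{-2^n}]$, $1\le i\le2^n$, and let $\ov u=\sum_{n\ge1}n^{-2}\chi_{E_n}$. Keeping the terms with $2^n\le\log_2(1/\lambda)$, one sees that $\ov u\in\P_\alpha$ for all $\alpha<1$. Hence $\ov u^\sharp$ satisfies \W\ for all $\alpha<1$. On the other hand, $\ov u$ jumps by at least $n^{-2}$ at each point $i2^{-n}$. Its variation is infinite on every subinterval of $[0,1]$, so that $({\bf \widetilde P}_\alpha)$ fails for every $\alpha$.}
\end{remark}

\section{An example}
\label{s:3}
The next construction shows how strongly $\M\ov u$ can depend on the sign of $\ov u$.

\begin{prop}\label{p:ex}
There is a continuous, compactly supported function $\ov u$ such that $\M\ov u$ satisfies \W\ with $\alpha=1/2$, while $\M(-\ov u)=+\infty$ on a set of positive measure.
\end{prop}

{\bf Proof.} {\bf 1.} Take $\varphi\in\C_c^\infty(]-1,1[)$ with $\varphi\ge0$, $\varphi(0)>0$ and $|\varphi''|\le1$. Define
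$$U_n(x)~\doteq~4^{-n}\sum_{i=0}^{2^n}\varphi\bigl(2^{3n/2}(x-i2^{-n})\bigr),\qquad\qquad U~\doteq~\sum_{n\ge10}U_n\,,\qquad\ov u~\doteq~U'.$$
Then $|U_n'|\le C2^{-n/2}$ and $|U_n''|\le2^n$. In particular $\ov u$ is continuous. The support $E_n$ of $U_n$ has measure $\le4\cdot2^{-n/2}$, hence $\meas(\bigcup_nE_n)<1$.

By (\ref{touch}) we have $\M U_n'\le2^n$ everywhere, and $\M U_n'=0$ outside $E_n$ because $U_n\ge0$. Since $\M$ is subadditive, $\{\M\ov u>2^{n+1}\}\subseteq\bigcup_{k>n}E_k$. This proves the first statement.

\v
{\bf 2.} Let $G_\lambda$ be the set of points $x\in[0,1]\setminus\bigcup_nE_n$ where $\M(-\ov u)(x)\le\lambda$. At such a point $U(x)=U'(x)=0$, and (\ref{touch}) yields $U(y)\le\lambda(y-x)^2/2$ for all $y$. Choosing $y=i2^{-n}$ we find
$$|x-i2^{-n}|~\ge~2^{-n}\sqrt{2\varphi(0)/\lambda}\qquad\hbox{for all }n\ge10,\quad0\le i\le2^n.$$
Therefore $G_\lambda$ has no point of density, and is negligible for every $\lambda>0$.
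\endproof

\section{The domains $\TD_\alpha$ for a scalar law}
\label{s:4}

\begin{theorem}\label{t:scalar}
Let (\ref{claw}) be a scalar law, with $0<c_1\le f''(\omega)\le c_2$ for $|\omega|\le\|\ov u\|_{\L^\infty}$. Then, for every $t>0$,
\bel{two}{2\over c_2t}\,\meas\Big\{\M\ov u>{1\over c_1t}\Big\}~\le~\TV\{S_t\ov u\}~\le~{2\over c_1}\int\min\Big\{c_2\M\ov u,\,{1\over t}\Big\}\,dx.\eeq
Moreover, for every $0<\alpha<1$:
\begin{itemize}
\item[(i)] $\ov u\in\TD_\alpha$ if and only if $\M\ov u$ satisfies \W;
\item[(ii)] $\TD_\alpha\subseteq\P_\alpha$, with equality if and only if $\alpha>1/2$.
\end{itemize}
\end{theorem}

{\bf Proof.} {\bf 1.} We can modify $f$ so that $c_1\le f''\le c_2$ on all of $\R$. Its Legendre transform $f^*$ then satisfies $1/c_2\le(f^*)''\le1/c_1$. For each $x$, let $y^-(x)\le y^+(x)$ be the smallest and the largest minimizer of
$$y~\mapsto~U(y)+tf^*\Big({x-y\over t}\Big).$$
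By the Lax formula \cite{Lax, Daf}, the intervals $[y^-(x),y^+(x)]$ are increasingly ordered and cover $\R$, and $f'\bigl(u(t,x\pm)\bigr)=(x-y^\pm(x))/t$.

Call $K$ the set of points $y$ which are minimizers for some $x$. A second order expansion of $f^*$, compared with (\ref{touch}), yields
\bel{Kin}\Big\{\M\ov u\le{1\over c_2t}\Big\}~\subseteq~K~\subseteq~\Big\{\M\ov u\le{1\over c_1t}\Big\}.\eeq

\v
{\bf 2.} Choose a nondecreasing function $X$ such that $y\in[y^-(X(y)),y^+(X(y))]$, and define $v$ by
$$f'\bigl(v(y)\bigr)~=~{X(y)-y\over t}\,.$$
(For Burgers' equation this is the shock-free substitute of $\ov u$ considered in \cite{Bre}.) The function $v$ has compact support. Outside $K$, the map $X$ is locally constant. At a.e.~point of $K$, the first order condition for a minimum gives $v=\ov u$.

Both $f'(v)$ and $f'(u(t))$ are obtained by reading $(x-y)/t$ along the monotone curve $\{(x,y)\,;~y^-(x)\le y\le y^+(x)\}$. This quantity is monotone on each horizontal or vertical segment of the curve. The two functions thus have the same total variation, and so do $v$ and $u(t)$. The total variation of $f'(v)$ is twice its negative variation, and the singular part of the derivative of $X$ is nonnegative. Therefore
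\bel{exact}\TV\bigl\{f'(u(t))\bigr\}~=~{2\over t}\int\bigl(1-X'(y)\bigr)^+dy~\ge~{2\over t}\,\meas(\R\setminus K).\eeq
Together with (\ref{Kin}), this proves the lower bound in (\ref{two}).

\v
{\bf 3.} Let $\lambda\le1/(c_2t)$. At a.e.~point of the set $\{\M\ov u\le\lambda\}$, the slope $p$ in (\ref{touch}) equals $v$. Adding the inequalities (\ref{touch}) at two such points $y,y'$ we obtain
$$\bigl(v(y')-v(y)\bigr)(y'-y)~\ge~-\lambda(y'-y)^2.$$
Hence $v'\ge-\lambda$ a.e.~on this set. Letting $\lambda$ range over rational numbers, we conclude that $(1-X')/t=-f''(v)v'\le c_2\M\ov u$ a.e.~on $\{\M\ov u<1/(c_2t)\}$. Since $(1-X')/t\le1/t$ in any case, the upper bound in (\ref{two}) follows from (\ref{exact}).

\v
{\bf 4.} Part (i) follows from (\ref{two}) and Lemma~\ref{l:max}(iii). If $\ov u\in\TD_\alpha$, by (\ref{exact}) the function $v$ has the properties required in {\bf (P$_\alpha$)} for $\lambda=t$. Hence $\TD_\alpha\subseteq\P_\alpha$. For $\alpha>1/2$, the opposite inclusion is \cite[Theorem 6.1]{ABMT}; it also follows from (i), Proposition~\ref{p:P} and Lemma~\ref{l:max}(ii).

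Finally, let $\alpha\le1/2$ and take $\ov u$ as in Proposition~\ref{p:ex}. Then $\ov u\in\TD_\alpha\subseteq\P_\alpha$, hence $-\ov u\in\P_\alpha$. However, (\ref{two}) gives $\TV\{S_t(-\ov u)\}\ge1/(Ct)$ for all $t>0$.
\endproof

\begin{remark}{\rm
By (i), the scalar domain $\TD_\alpha$ is a convex cone which does not depend on the flux. It is a vector space exactly when $\alpha>1/2$.}
\end{remark}

\section{A family of one-sided entropies}
\label{s:5}
From now on (\ref{claw}) is a strictly hyperbolic $2\times2$ system, with $f\in\C^\infty$ near the origin and both fields genuinely nonlinear. After a dilation of $x$, the characteristic speeds satisfy $-1/2<\lambda_1<\lambda_2<1/2$. We choose Riemann coordinates $(z,w)$, vanishing at $u=0$, so that smooth solutions satisfy
$$z_t+\lambda_1z_x~=~w_t+\lambda_2w_x~=~0,\qquad\qquad\hbox{with}\quad\partial_z\lambda_1(0)~=~\partial_w\lambda_2(0)~=~1.$$
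The reflection $x\mapsto-x$ exchanges the two families. Every statement about the first family thus has a counterpart for the second.

Let $[g]=g_r-g_l$ denote the jump of $g$ across a wave. The size $\sigma$ of a 1-wave is $[z]$, and the size of a 2-wave is $[w]$. Shocks correspond to $\sigma<0$. The other coordinate is constant across a rarefaction, and jumps by $\O(\sigma^3)$ across a shock. The speed $\Lambda$ of an $i$-shock differs by $\O(\sigma^2)$ from the value of $\lambda_i$ at the midpoint of the two states.

An entropy pair is a solution of $\partial_zq=\lambda_1\partial_z\eta$, $\partial_wq=\lambda_2\partial_w\eta$. For $i=1,2$, let $(\eta_i,q_i)$ be the pair which vanishes on the line $z=c$ and satisfies $\eta_i(z,0)=(z-c)^i$. It is obtained by solving a linear Goursat problem, and is a smooth function of $(c,z,w)$. For a large constant $A$, we define
$$(\eta_c^\pm,q_c^\pm)~\doteq~\left\{\begin{array}{cl}\pm(\eta_1,q_1)+A\,(\eta_2,q_2)\quad&\hbox{if}~~\pm(z-c)>0,\\[1mm](0,0)&\hbox{otherwise.}\end{array}\right.$$
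The production of these entropies across a jump with speed $\Lambda$ is $\E^\pm\doteq[q_c^\pm]-\Lambda[\eta_c^\pm]$.

\begin{lemma}\label{l:ent}
One can fix $A$ so that the following holds for all sufficiently small states and levels $c$.
\begin{itemize}
\item[(i)] ${1\over2}(z-c)^\pm\le\eta_c^\pm\le2(z-c)^\pm$, $~|q_c^\pm|\le\eta_c^\pm$, and $~\pm(\lambda_1\eta_c^\pm-q_c^\pm)\ge{1\over4}\bigl((z-c)^\pm\bigr)^2$.
\item[(ii)] Across a 1-shock, $\E^\pm\le0$.
\item[(iii)] Across a 2-shock, let the level jump by the same amount as $z$, so that $z-c$ is continuous. Then $|\E^\pm|\le C|z-c|\,|\sigma|^3$.
\item[(iv)] For every small constant state $\bar c$ there is a Lipschitz pair $(H,Q)$ such that $C^{-1}|u-\bar c|\le H(u)\le C|u-\bar c|$, $~|Q|\le H$, and $[Q]-\Lambda[H]\le0$ across all shocks.
\end{itemize}
The inequalities across jumps remain valid, with an additional error $\O(\nu|\sigma|)$, for shocks whose speed has an error $\O(\nu)$, and for rarefaction fronts whose size and error in speed are $\O(\nu)$.
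\end{lemma}

{\bf Proof.} {\bf 1.} We work in a neighborhood of the origin whose radius is small compared with $1/A$. In steps {\bf 1}--{\bf 3}, no constant depends on $A$. On the set where $\eta_c^\pm>0$, the derivative $\pm\partial_z\eta_c^\pm$ is close to $1$ and $\partial_z^2\eta_c^\pm\ge A$. Part (i) follows by integrating $\partial_zq=\lambda_1\partial_z\eta$ and $\partial_z(\lambda_1\eta-q)=\eta\,\partial_z\lambda_1$, starting from $z=c$.

\v
{\bf 2.} Consider a 1-shock, with midpoint $z_m=(z_l+z_r)/2$. Let $d$ be the length of the part of $[z_r,z_l]$ lying above $c$. We connect the two states by varying first $z$ and then $w$. The second variation contributes $\O(\sigma^3)$ to $\E^+$, and does so only if $d=|\sigma|$. Moreover, $\lambda_1(\zeta,w_l)-\Lambda=a(\zeta-z_m)+\O(\sigma^2)$ with $1/2\le a\le2$. Hence
$$-\E^+~=~a\int_{z_l-d}^{z_l}(\zeta-z_m)\,\partial_z\eta_c^+(\zeta,w_l)\,d\zeta+\O(\sigma^2d).$$
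Write $\zeta-z_m=(\zeta-\bar\zeta)+(|\sigma|-d)/2$, where $\bar\zeta=z_l-d/2$. The integral is then bounded from below by
$${Ad^3\over12}+{d(|\sigma|-d)\over4}~\ge~{A\sigma^2d\over48}\,,$$
as one checks separately for $d\ge|\sigma|/2$ and $d\le|\sigma|/2$. For $A$ large this gives $\E^+\le-A\sigma^2d/200$. In the same way, $\E^-\le-A\sigma^2(|\sigma|-d)/200$. This proves (ii), together with
\bel{strict}\E^++\E^-~\le~-A|\sigma|^3/200.\eeq

\v
{\bf 3.} Across a 2-shock, we first vary $w$, keeping $z$ and $c$ fixed. We have $\int(\lambda_2-\Lambda)\,dw=\O(\sigma^3)$ and $\lambda_2-\Lambda=\O(\sigma)$, while $\partial_w\eta_c^\pm$ and $\partial_w^2\eta_c^\pm$ are $\O(|z-c|)$. The contribution to $\E^\pm$ is thus
$$\int_{w_l}^{w_r}(\lambda_2-\Lambda)\,\partial_w\eta_c^\pm\,dw~=~\O\bigl(|z-c|\,|\sigma|^3\bigr).$$
It remains to vary $z$ by $\O(\sigma^3)$. The functions $\eta_c^\pm,q_c^\pm$ are products of $(z-c)^\pm$ with smooth functions. If $z-c$ is kept fixed, we therefore obtain (iii). If $c$ is kept fixed, we obtain $|\E^\pm|\le C|\sigma|^3$.

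Now let $\bar c$ have Riemann coordinates $(c,c')$. Define $H$ as $\eta_c^++\eta_c^-$ plus the two corresponding entropies of the second family, at the level $c'$. Define $Q$ accordingly. By (\ref{strict}), across any shock $[Q]-\Lambda[H]\le(C-A/200)|\sigma|^3$. This proves (iv), for $A$ large.

\v
{\bf 4.} An error $\O(\nu)$ in the speed changes the production by $\O(\nu|\sigma|)$. Across an $i$-rarefaction front the production is $\int(\lambda_i-\Lambda)\,d\eta=\O(\nu|\sigma|)$.
\endproof

\section{Estimates along backward strips}
\label{s:6}
By a {\it Glimm--Lax solution} we mean an entropy weak solution $u\in\C([0,1];\L^1_{loc})$ such that, for every interval $I$ and $0<t\le1$,
\bel{GL}\|u(t)\|_{\L^\infty}~\le~\ve,\qquad\TV\{u(t);I\}~\le~\ve+C_0{|I|\over t}\,,\qquad\hbox{where}\quad\ve~\doteq~C_0\|\ov u\|_{\L^\infty}^{1/2}.\eeq
Here $C_0$ is a suitable constant depending on $f$. We rely on three known facts, valid when $\ve$ is small.
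\begin{itemize}
\item[(F1)] A Glimm--Lax solution exists \cite{GL, BCM}. See \cite{BMV, CFK} for the formulation (\ref{GL}).
\item[(F2)] After any time $s>0$, the solution is the limit of the front tracking approximations starting from $u(s)$. Locally, it is a trajectory of the semigroup for small $BV$ data (\cite{BMV}, \cite[Proposition 2.1]{CFK}). In particular, for a.e.~$t$ all jumps of $u(t)$ are admissible shocks \cite[Chapter 10]{B}. We call these times {\it generic}.
\item[(F3)] By weak--strong uniqueness \cite[Chapter 5]{Daf}, $u$ coincides with the classical solution on any domain of determinacy where the latter exists. Hence the supports of $u(t)$ are uniformly bounded. If $\ov u$ is smooth, then $\TV\{u(t)\}$ stays bounded as $t\to0$.
\end{itemize}
All $BV$ functions are taken to be right continuous.

Fix a small $\delta_0>0$, and then $0<\beta\le1/10$ such that $20C_0\beta\le\delta_0/2$. A {\it step} is a pair of generic times $s<s'=s+\ell$ with $\beta s/2\le\ell\le\beta s$. For $\ve\le\delta_0/2$, the variation of $u(s)$ on any interval of length $20\ell$ is at most $\delta_0$. Every generic time $T$ is the first term of a sequence
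\bel{times}T=s_0>s_1>s_2>\cdots\to0,\qquad\qquad\ell_j\doteq s_{j-1}-s_j\,,\eeq
in which all consecutive pairs are steps. Unless otherwise stated, constants now depend only on $f$, and $\ve$ is small compared with these constants.

\subsection{Front tracking within one step}
Fix a step and a small $\nu>0$. On each interval of a mesh, replace $u(s)$ by its value at the left endpoint. We take a mesh of size $\le\nu$ containing all multiples of $\ell$. Since $s$ is generic, the mesh can be chosen so fine that all rarefactions in the resulting Riemann problems have size $\le\nu$.

Let $u^\nu$ be the front tracking approximation on $[s,s']$, constructed by the algorithm for $2\times2$ systems in \cite{DiP, BDS}. It has finitely many fronts, interacting two at a time, and no non-physical ones. Speeds are correct up to $\O(\nu)$, and rarefaction fronts have size $\O(\nu)$. An outgoing rarefaction is split into several fronts only if no incoming front belongs to its family. By (F2), $u^\nu(s')\to u(s')$ in $\L^1$ as $\nu\to0$.

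At an interaction, consider for each family the difference between the outgoing size and the sum of the incoming sizes. The sum $P$ of the absolute values of these two differences will be called the {\it production}. If the incoming sizes are $\sigma',\sigma''$, then (see \cite[Lemma 2.1]{BMV})
\bel{int}P~\le~\left\{\begin{array}{ll}C|\sigma'\sigma''|\bigl(|\sigma'|^2+|\sigma''|^2\bigr)\quad&\hbox{for different families,}\\[1mm]C|\sigma'\sigma''|\bigl(|\sigma'|+|\sigma''|\bigr)&\hbox{for the same family.}\end{array}\right.\eeq

A {\it backward path} moves backward in time with speed $\lambda_1(u^\nu)$. It crosses 2-fronts but not 1-fronts, according to the following rules.
\begin{itemize}
\item If the path runs into a 1-front, it follows the front for as long as its own speed would lead it across. It is regarded as lying on the side from which it came.
\item At an interaction involving 1-fronts, it remains on the same side of the incoming 1-fronts as it was of the outgoing one (on the left, if there is none).
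\item Paths which reach a point where a 1-wave is created by two 2-fronts merge, and continue as a single path.
\end{itemize}
By the Lax inequalities, a path follows a front only when the two speeds differ by $\O(\nu)$. Thus $\dot\xi=\lambda_1(u^\nu)+\O(\nu)$ along every path $\xi$, the state being taken on the side where the path lies. Two paths never cross.

For a cell $B=[i\ell,(i+1)\ell[$, let $B^*$ be its closed $8\ell$-neighborhood, and set
$$V_B\doteq\TV\{u(s);B^*\}\le\delta_0,\qquad\qquad\rho_B\doteq\osc\{u(s);B^*\}\le2\ve.$$
Call $\Gamma_B$ the trapezoid of height $\ell$ with base $B^*$, whose sides move inward with unit speed. Within $\Gamma_B$, the standard Glimm estimates \cite[Chapter 7]{B} show that the sum of $|\sigma'\sigma''|$ over all interactions is $\le CV_B^2$. They also bound each of the following quantities by $CV_B$:
\begin{itemize}
\item the total strength of the fronts at any time, and of those which leave $\Gamma_B$;
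\item the total production and the total cancellation;
\item the total strength of the 2-fronts crossing a curve with speed close to $\lambda_1(0)$.
\end{itemize}

\begin{lemma}\label{l:loc}
Within $\Gamma_B$ one has $|u^\nu|\le C\ve$, and all fronts have strength $\le C\rho_B$. The total production and the change of $z$ along any backward path are $\le C\rho_B^2V_B$.
\end{lemma}

{\bf Proof.} {\bf 1.} Let $\bar\sigma\le CV_B$ be the largest strength of a front in $\Gamma_B$. By (\ref{int}), the interactions of different families produce at most $C\bar\sigma^2V_B^2$. Those between a shock and a rarefaction of the same family produce at most $C\bar\sigma^2$ times the cancellation.

To estimate the mergers of two shocks, consider the sum $Z(t)\le C\bar\sigma^2V_B$ of $|\sigma|^3$ over all fronts in $\Gamma_B$ at time $t$. A merger increases $Z$ by at least $3|\sigma'\sigma''|(|\sigma'|+|\sigma''|)-C\bar\sigma^2P$. Any other event decreases $Z$ by at most $C\bar\sigma^2$ times the corresponding production, cancellation or exiting strength. Summing over all events and using (\ref{int}), we find that the total production is $\le C\bar\sigma^2V_B$.

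\v
{\bf 2.} Along a backward path, $z$ changes by $\O(\sigma^3)$ when a 2-front is crossed. In addition, it may change by $P$ at a point where a 1-wave is created. The total change is thus $\le C\bar\sigma^2V_B$. It follows that all values of $z$ in $\Gamma_B$ are within $C\bar\sigma^2V_B$ of values attained by $z(s,\cdot)$ on $B^*$. The same is true for $w$. Therefore $\bar\sigma\le C\rho_B+C\bar\sigma^2V_B$. The constants here do not depend on $\delta_0$. For $\delta_0$ small we conclude that $\bar\sigma\le C\rho_B$, and the lemma follows.
\endproof

\subsection{The estimate for one step}
Set $b\doteq\partial_w\lambda_1(0)/(\lambda_2(0)-\lambda_1(0))$. For an interval $I=[x,x']$ at time $t$, and for $\theta>0$, define
$$\Delta\doteq z(t,x')-z(t,x),\qquad D\doteq\int_I(1+bw)\,dy,\qquad F^\pm(\theta)\doteq\int_I\eta^\pm_{z(t,x)-\theta}(u)\,dy.$$
Notice that $|I|/2\le D\le2|I|$.

Consider a step, a number $\rho>0$, and points $x_0\le\cdots\le x_N$ at time $s'$. Put $\N(x)\doteq[x-10\ell,x+10\ell]$. We say that $x$ is {\it calm} if $\osc\{u(s);\N(x)\}\le\rho$. The index $k$ is {\it regular} if $x_k$ is calm and $x_k-x_{k-1}\le\ell$.

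\begin{prop}\label{p:step}
There exist points $y_0\le\cdots\le y_N$ and numbers $m_k\ge0$, with
$$|y_k-x_k|\le\ell,\qquad\qquad\sum_km_k~\le~C\,\TV\{u(s)\},$$
such that the following holds. Here primed quantities refer to $[x_{k-1},x_k]$ at time $s'$, and unprimed ones to $[y_{k-1},y_k]$ at time $s$.
\begin{itemize}
\item[(a)] For every $k$, $~|D_k'-D_k-\ell\Delta_k'|\le\ve\ell m_k$.
\item[(b)] If $x_k$ is calm, $~|z(s',x_k)-z(s,y_k)|\le C\rho^2\,\TV\{u(s);\N(x_k)\}$.
\item[(c)] If $k$ is regular, $~m_k\le C$ and $|\Delta_k'-\Delta_k|\le\rho^2m_k$.
\item[(d)] If $k$ is regular and $0<\mu\le\theta\le-\Delta_k'-\mu-\rho^2m_k$, then
$$F_k^{\pm\prime}(\theta)+{\ell\mu^2\over4}~\le~F_k^\pm(\theta)+C\rho^2m_k\bigl(D_k'+\ell|\Delta_k'|+\ve\ell m_k\bigr).$$
\end{itemize}
\end{prop}

{\bf Proof.} {\bf 1.} We can assume that $u(s)$ is not constant. By $\L^1$ convergence and right continuity, we can choose ordered points $x_k^\nu\to x_k$, not lying on fronts, such that $u^\nu(s',x_k^\nu)\to u(s',x_k)$. Let $\xi_k$ be the backward path from $(s',x_k^\nu)$. The region between $\xi_{k-1}$ and $\xi_k$ is the $k$-th {\it strip}.

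If $\xi_k$ ends at a mesh point, on the left of a 1-front issuing from it, let $y_k$ be the previous mesh point. Otherwise, let $y_k$ be the last mesh point $\le\xi_k(s)$. In this way, the 1-fronts initially in the $k$-th strip are those issuing from $]y_{k-1},y_k]$. Moreover, $z(s,y_k)$ differs from the initial value of $z$ on the path by at most the jump of $z$ across one 2-front.

If $x_k\in B$ is calm, then $B^*\subset\N(x_k)$ and $\rho_B\le\rho$. Lemma~\ref{l:loc} thus gives (b) for $\nu$ small. (If $u(s)$ is constant on $\N(x_k)$, (b) is trivial.)

\v
{\bf 2.} Call $\Sigma_k(t)$ the sum of the sizes of the 1-fronts in the $k$-th strip. Let $\omega_k$ be the sum of three terms: the total variation of $t\mapsto\Sigma_k(t)$; the sum of $|[z]|$ over the 2-fronts in the strip at time $s'$; and the same sum over the 2-fronts issuing from $]y_{k-1},y_k]$. Denoting by $o(1)$ a quantity which vanishes as $\nu\to0$, we have
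\bel{Sig}|\Sigma_k(t)-\Delta_k'|+|\Delta_k-\Delta_k'|~\le~2\omega_k+o(1).\eeq
No 1-front crosses a path. Hence $\Sigma_k$ changes only at interactions, and the changes in all strips add up to at most the production. A regular strip with $x_k\in B$ is contained in $\Gamma_B$. Lemma~\ref{l:loc} therefore yields
$$\sum_k\omega_k~\le~C\ve^2\,\TV\{u(s)\},\qquad\qquad\sum_{k~{\rm regular},~x_k\in B}\omega_k~\le~C\rho^2V_B\,.$$

Let $a_k$ be the supremum in time of the total strength of the 1-fronts in the strip, plus the time average of the total strength of all fronts in the strip. The first of these two terms is bounded by its initial value plus the production in the strip. Hence $\sum_ka_k\le C\,\TV\{u(s)\}$, and $a_k\le C$ if $k$ is regular. We define
$$m_k~\doteq~C_1\Big(a_k+{\omega_k\over\ve}+\chi_k\,{\omega_k\over\rho^2}\Big)+{\min\{1,\TV\{u(s)\}\}\over N}\,,$$
where $C_1$ is a large constant, $\chi_k=1$ if $k$ is regular, and $\chi_k=0$ otherwise. The last term is positive and independent of $\nu$. It absorbs all errors $o(1)$, provided that $\nu$ is fixed small enough. The bound on $\sum_km_k$ and part (c) now follow.

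\v
{\bf 3.} Put $\phi=1+bw$ and $D(t)=\int_{\xi_{k-1}}^{\xi_k}\phi\,dx$, computed on $u^\nu$. Summing over the fronts in the strip, whose speeds we call $\Lambda$, we have
$$\dot D~=~\sum\bigl([\phi\lambda_1]-\Lambda[\phi]\bigr)+o(1).$$
A 1-front contributes $\sigma(1+\O(\ve))$. By the choice of $b$, a 2-front contributes
$$\sigma\Big(\partial_w\lambda_1(0)+b\bigl(\lambda_1(0)-\lambda_2(0)\bigr)+\O(\ve)\Big)~=~\O(\ve|\sigma|).$$
Integrating in time and using (\ref{Sig}) we obtain (a). We also see that the maximal width $r$ of the strip satisfies
\bel{rr}r~\le~C\bigl(D_k'+\ell|\Delta_k'|+\ve\ell m_k\bigr).\eeq

\v
{\bf 4.} To prove (d), we use a level which varies within the strip. Let $p(t,x)$ be $\theta$ plus the sum of the sizes of the 1-fronts in the strip on the left of $x$. Define
$$c(t,x)~\doteq~z^\nu(t,x)-p(t,x),\qquad\qquad\Phi^\pm(t)~\doteq~\int_{\xi_{k-1}}^{\xi_k}\eta^\pm_{c(t,x)}\bigl(u^\nu(t,x)\bigr)\,dx.$$
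The level $c$ is constant across 1-fronts, while $p=z^\nu-c$ is constant across 2-fronts. Moreover $|c|\le C\ve$ and $|p|\le|\Delta_k'|+a_k\le Cm_k$.

At the times $s'$ and $s$, the level differs from the one used in $F_k^{\pm\prime}$ and $F_k^\pm$ by at most $\omega_k+o(1)$. An interaction changes $c$ by the corresponding jump of $\Sigma_k$, on a set of length $\le r$. These effects, together, produce an error $\le Cr\omega_k+o(1)$.

Between interactions we have
\bel{dPhi}\dot\Phi^\pm~=~(q^\pm-\lambda_1\eta^\pm)\big|_{\xi_{k-1}}-(q^\pm-\lambda_1\eta^\pm)\big|_{\xi_k}+\sum\E^\pm+o(1).\eeq
On the left path $p=\theta\ge\mu$. On the right path $p=\theta+\Sigma_k\le-\mu$, by (\ref{Sig}) and the assumption on $\theta$. Thus $\eta^+,q^+$ vanish on the right path and $\eta^-,q^-$ vanish on the left one. By Lemma~\ref{l:ent}(i), for either sign the boundary terms in (\ref{dPhi}) add up to at most $-\mu^2/4$.

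By Lemma~\ref{l:ent}(ii), the 1-fronts contribute at most $o(1)$. By Lemma~\ref{l:ent}(iii), the 2-fronts contribute at most $o(1)$ plus $C\rho^2m_k$ times their total strength. Their speed relative to $\xi_{k-1}$ is uniformly positive, and each curve $\xi_{k-1}+h$, $0\le h\le r\le2\ell$, is crossed by 2-fronts of total strength $\le CV_B$. The time integral of their total strength in the strip is therefore $\le Cr$. Integrating (\ref{dPhi}) and using (\ref{rr}), we obtain (d).
\endproof

\subsection{Comparison with a constant state}

\begin{lemma}\label{l:L1}
Let $s$ be a generic time and let $\bar c$ be a state with $|\bar c|\le\ve$. Then, for all $x'<x''$ and all $x$,
\bel{L1}\int_{x'}^{x''}|u(s,y)-\bar c|\,dy~\le~C\int_{x'-s}^{x''+s}|\ov u-\bar c|\,dy,\eeq
\bel{Linf}|u(s,x)-\bar c|^2~\le~{C\over s}\int_{x-14s}^{x+14s}|\ov u-\bar c|\,dy.\eeq
\end{lemma}

{\bf Proof.} {\bf 1.} Take times as in (\ref{times}), with $T=s$. By Lemma~\ref{l:ent}(iv), within each step the integral of $H(u^\nu)$ over an interval whose ends move inward with unit speed increases at most by $o(1)$. We let $\nu\to0$, add the contributions of all steps, and use the continuity of $u$ at $t=0$. This proves (\ref{L1}).

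\v
{\bf 2.} Call $m$ the integral in (\ref{Linf}), and set
$$\varrho_j~\doteq~\sup\bigl\{|u(s_j,y)-\bar c|\,;~|y-x|\le12(s-s_j)\bigr\}~\le~2\ve.$$
We claim that
\bel{rec}\varrho_{j-1}~\le~C\sqrt{m/s_j}+C\sqrt\ve\,\varrho_j\,.\eeq
This is trivial if $\varrho_j=0$. Otherwise, let $c$ be the $z$-coordinate of $\bar c$. Take $x'$ with $|x'-x|\le12(s-s_{j-1})$, and put $8\mu=|z(s_{j-1},x')-c|$. In bounding $\mu$ by the right hand side of (\ref{rec}), we can assume that $\mu^2\ell_j>C_2m$ and $\mu>C_2\varrho_j^2$, for a large constant $C_2$.

Suppose first that $z(s_{j-1},x')>c$. By (\ref{L1}) and Chebyshev's inequality, there exists $x''\in\,]x',x'+\mu\ell_j]$ with $|z(s_{j-1},x'')-c|\le\mu$. Apply Proposition~\ref{p:step} to the two points $x'<x''$, with $\rho=2\varrho_j$. Both points are calm, $\Delta_1'\le-7\mu$, and $\rho^2m_1\le\mu$. We can thus use (d) with $\theta=4\mu$. By (b), the level in $F_1^+(\theta)$ is $\ge c$, so that $F_1^+(\theta)\le Cm$ by (\ref{L1}). We conclude that
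$$\ell_j\mu^2~\le~Cm+C\ve\ell_j\varrho_j^2\,.$$
If $z(s_{j-1},x')<c$, we choose $x''$ on the left of $x'$ and use $F_1^-(4\mu)$, whose level is $\le c$. The same argument applies to $w$, proving (\ref{rec}).

Since $C\sqrt\ve\le1/2$ and $s_j\ge2^{-j}s$, iterating (\ref{rec}) we obtain $\varrho_0\le C\sqrt{m/s}$.
\endproof

\section{Decay of the total variation for $2\times2$ systems}
\label{s:7}

\begin{theorem}\label{t:sys}
Let (\ref{claw}) be a strictly hyperbolic, genuinely nonlinear $2\times2$ system with smooth flux, and let $0<\alpha<1$. There exists $\ve_1>0$, depending only on $f$ and $\alpha$, such that the following holds for all compactly supported data with $\|\ov u\|_{\L^\infty}\le\ve_1$.
\begin{itemize}
\item[(i)] If $\ov u^\sharp$ satisfies \W, then $\ov u\in\TD_\alpha$. More precisely, there is a Glimm--Lax solution such that
\bel{main}\sup_{0<t\le1}t^{1-\alpha}\,\TV\{u(t)\}~\le~C\sup_{0<t\le1}t^{1-\alpha}\int\min\{\ov u^\sharp,1/t\}\,dx,\eeq
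where $C$ depends only on $f$.
\item[(ii)] If $\alpha>1/3$ and $\ov u\in\TD_\alpha$, then $\ov u\in\P_\alpha$.
\item[(iii)] If $\alpha>1/2$, the following are equivalent: $\ov u\in\TD_\alpha$; $~\ov u\in\P_\alpha$; $~\ov u^\sharp$ satisfies \W.
\end{itemize}
\end{theorem}

The proof rests on an a priori estimate in which $\alpha$ does not appear. Its last term accounts for the waves produced or deflected by interactions.

\begin{prop}\label{p:key}
Let $u$ be a Glimm--Lax solution with $\ve$ small, and let the times $s_j$ be as in (\ref{times}). Then
\bel{key}\TV\{u(T)\}~\le~C\int\min\Big\{\ov u^\sharp,{1\over T}\Big\}\,dx+C\sum_{j\ge1}\min\Big\{\ve,{s_j\over T}\Big\}\,\TV\{u(s_j)\}.\eeq
\end{prop}

We first use this estimate to prove the theorem.

\v
{\bf Proof of Theorem~\ref{t:sys}.} {\bf 1.} Call $K$ and $K_0$ the suprema on the left and on the right of (\ref{main}). Assume first that $\ov u$ is smooth. By (F3) and (\ref{GL}) we have $K<+\infty$. Since $\min\{\ve,s_j/T\}\le\ve^{\alpha/2}(s_j/T)^{1-\alpha/2}$, the estimate (\ref{key}) gives
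$$T^{1-\alpha}\,\TV\{u(T)\}~\le~CK_0+C\ve^{\alpha/2}K\sum_{j\ge1}(s_j/T)^{\alpha/2}.$$
This holds for generic $T$, and the sum is bounded in terms of $f$ and $\alpha$. By lower semicontinuity the resulting bound extends to all $T$. If $\ve_1$ is small enough, we obtain $K\le2CK_0$.

\v
{\bf 2.} In the general case, let $\ov u_h$ be a mollification of $\ov u$ with a kernel supported in $[-h,h]$. We claim that $\ov u_h^\sharp\le C\,\ov u^\sharp$. Indeed, let $x\in I$. If $|I|\ge h$, then $\int_I|\ov u_h-c|$ is bounded by the integral of $|\ov u-c|$ over the concentric interval of length $3|I|$. If $|I|<h$, then on $I$
$$|\ov u_h'|~\le~Ch^{-2}\inf_c\int_{x-2h}^{x+2h}|\ov u-c|\,dy~\le~C\,\ov u^\sharp(x).$$
By step {\bf 1} and Lemma~\ref{l:max}(iii), the corresponding solutions satisfy $\TV\{u_h(t)\}\le CK_0t^{\alpha-1}$, with $K_0<+\infty$. The equation then yields $\|u_h(t)-u_h(t')\|_{\L^1}\le C_\alpha K_0|t-t'|^\alpha$. By Helly's theorem a subsequence converges to a Glimm--Lax solution with data $\ov u$, which satisfies (\ref{main}). This proves (i).

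\v
{\bf 3.} To prove (ii), assume $\TV\{u(t)\}\le Kt^{\alpha-1}$. In the rest of this proof, constants may also depend on $K$ and $\alpha$. Fix a generic time $T$, and let $[-R,R]$ contain the supports of all $u(t)$. Take a grid $x_k^0$ of size $h$ covering $[-R-1,R+1]$. Apply Proposition~\ref{p:step} successively in the first $J$ steps of (\ref{times}), with $\rho_j=(s_j/T)^{1/3}$. This yields points $x_k^j$ at the times $s_j$. We assume $8h\le s_J$.

Call a cell of length $\ell_j$ {\it quiet} if the variation of $u(s_j)$ on its closed $10\ell_j$-neighborhood is $\le\rho_j$. All points of a quiet cell are calm. There are at most $Cs_j^{\alpha-1}/\rho_j$ cells which are not quiet. Let $E$ be the union, over all $j$, of their $2s_{j-1}$-neighborhoods. Since $\alpha>1/3$,
$$\meas(E)~\le~C\sum_js_j^\alpha\,(T/s_j)^{1/3}~\le~CT^\alpha.$$

Set $e_k^j\doteq z(s_{j-1},x_k^{j-1})-z(s_j,x_k^j)$ if $x_k^{j-1}$ lies in a quiet cell, and $e_k^j\doteq0$ otherwise. We use (c) for consecutive points in the same quiet cell, and (b) for the first and the last point of each quiet cell. This gives
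$$\sum_k|e_k^j-e_{k-1}^j|~\le~C\rho_j^2\,\TV\{u(s_j)\}.$$
Let $v$ be the function equal to $z(T,x_k^0)-\sum_{j\le J}e_k^j$ on $[x_{k-1}^J,x_k^J[$. Using again $\alpha>1/3$,
$$\TV\{v\}~\le~CT^{\alpha-1}+C\sum_j(s_j/T)^{2/3}s_j^{\alpha-1}~\le~CT^{\alpha-1}.$$

\v
{\bf 4.} Part (a) gives $\sum_k|D_k^J-D_k^0|\le C\sum_j\ell_js_j^{\alpha-1}\le CT^\alpha$, while $D_k^0\le2h$. Hence the intervals $[x_{k-1}^J,x_k^J[$ of length $>8h$ have total length $\le CT^\alpha$. Add them to $E$, obtaining a set $E'$.

If one of the remaining intervals is not contained in $E$, all the points $x_k^{j-1}$ lie in quiet cells. On this interval, $v$ thus equals $z(s_J,x_k^J)$. Therefore
$$\meas(E')~\le~CT^\alpha,\qquad\qquad\int_{[-R,R]\setminus E'}|z(s_J,x)-v(x)|\,dx~\le~Ch\,\TV\{u(s_J)\}.$$
Let $J\to\infty$ and $h\to0$, in such a way that the last quantity tends to zero. After truncating the values of $v$, we can apply Helly's theorem. For the limit function $\bar v$ and for every $\delta>0$, the subset of $[-R,R]$ where $|z(0,\cdot)-\bar v|>\delta$ has measure $\le CT^\alpha$. Hence $z(0,\cdot)=\bar v$ outside a set of measure $\le CT^\alpha$, while $\TV\{\bar v\}\le CT^{\alpha-1}$.

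We extend $\bar v$ by zero, repeat the argument for $w$, and return to the conserved variables. Since generic times are dense, {\bf (P$_\alpha$)} holds. This proves (ii). Part (iii) follows from (i), (ii) and Proposition~\ref{p:P}.
\endproof

\v
{\bf Proof of Proposition~\ref{p:key}.} {\bf 1. (Choice of the intervals).} By symmetry, it suffices to bound the variation of $z(T,\cdot)$. Call $V^+$ and $V^-$ the measures of its positive and negative variation. They have the same total mass, which we assume to be positive.

Cover the support of $u(T)$ by consecutive intervals $I_k=\,]x_{k-1},x_k]$ of length $h\le\ve T$. Let $I_k^\circ$ be the middle half of $I_k$, and set $\delta_k\doteq V^-(I_k)$. Shifting the grid by $h/2$ if necessary, we can assume that $\sum_kV^-(I_k^\circ)\ge V^-(\R)/2$. Since $V^+$ and $V^-$ are mutually singular, $\sum_k\min\{V^+(I_k),V^-(I_k)\}\to0$ as $h\to0$. For $h$ small, the set ${\cal K}$ of indices such that
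$$\delta_k>0,\qquad\qquad V^-(I_k^\circ)\ge\delta_k/4,\qquad\qquad V^+(I_k)\le\delta_k/100$$
therefore satisfies
\bel{cover}\sum_{k\in{\cal K}}\delta_k~\ge~V^-(\R)/5.\eeq
For $k\in{\cal K}$, all values of $z(T,\cdot)$ on the left quarter of $I_k$ exceed those on the right quarter by at least $\delta_k/5$. Choosing a level in the middle of this gap, we find $\theta_k$ such that, at time $T$,
\bel{top}-\delta_k\le\Delta_k^0\le-0.99\,\delta_k,\qquad{\delta_k\over10}\le\theta_k\le-\Delta_k^0-{\delta_k\over10}\,,\qquad F_k^{\pm,0}(\theta_k)\ge{h\delta_k\over80}\,.\eeq

\v
{\bf 2. (Discarded strips).} Set $\rho_j^2\doteq\min\{\ve,s_j/T\}$, and fix $J\ge2$ with $\ell_J<\ve h$. Apply Proposition~\ref{p:step} successively in the first $J$ steps, with $\rho=\rho_j$. We obtain intervals $I_k^j$ at the times $s_j$, and numbers $m_k^j$. For a small constant $\kappa>0$, to be chosen below, let ${\cal G}$ be the set of indices $k\in{\cal K}$ such that
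\bel{good}\sum_j\rho_j^2m_k^j~\le~\kappa\delta_k\,.\eeq
The other indices are controlled by the last term in (\ref{key}):
\bel{bad}\sum_{k\in{\cal K}\setminus{\cal G}}\delta_k~\le~{C\over\kappa}\sum_j\rho_j^2\,\TV\{u(s_j)\}.\eeq

\v
{\bf 3. (Tracing a strip backward).} Fix $k\in{\cal G}$ and put $R_k\doteq h+\delta_kT$. Let $n=n(k)\le J$ be the largest integer such that $k$ is regular in all of the first $n$ steps. We have $n\ge1$, because $h\le\ell_1$ and $\rho_1=\sqrt\ve\ge2\ve$.

Observe that $\ve\ell_j\le T\rho_j^2$ and $T-s_1\ge\beta T/4$. By (c) and (\ref{good}), we have $|\Delta_k^j-\Delta_k^0|\le\kappa\delta_k$ for $j\le n$. By (a),
$$\Big|D_k^j-D_k^0+\sum_{i\le j}\ell_i\Delta_k^{i-1}\Big|~\le~\kappa\delta_kT.$$
If $\kappa\le\beta/10$, these estimates imply
\bel{width}{\beta\over20}\,R_k~\le~|I_k^j|~\le~4R_k\qquad\qquad\hbox{for }1\le j\le n.\eeq
In particular $n<J$, by the choice of $J$.

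By (\ref{top}) and (\ref{good}), we can use (d) in each of the first $n$ steps, with $\theta=\theta_k$ and $\mu=\delta_k/20$. Adding these inequalities we obtain
$$F_k^{\pm,n}(\theta_k)~\ge~{h\delta_k\over80}+{\delta_k^2\,(T-s_1)\over1600}-C\kappa\delta_kR_k~\ge~{\delta_kR_k\over C}\,,$$
provided that $\kappa$ is small enough, depending only on $f$. Hence both the positive and the negative part of $z(s_n,\cdot)-\gamma$, for one and the same level $\gamma$, have integral $\ge\delta_kR_k/C$ over $I_k^n$. It follows that
\bel{bottom}\int_{I_k^n}|u(s_n,x)-\bar c|\,dx~\ge~{\delta_kR_k\over C}\qquad\qquad\hbox{whenever }|\bar c|\le\ve.\eeq

\v
{\bf 4. (Reaching the initial data).} Let $G_k$ be the open $15s_n$-neighborhood of $I_k^n$. We claim that
\bel{sharp}\ov u^\sharp~\ge~{\delta_k\over CR_k}\qquad\hbox{on }G_k\,.\eeq
In (\ref{shdef}) it suffices to consider constants of norm $\le\ve$. Since $k$ is not regular in step $n+1$, one of two cases occurs.

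If $|I_k^n|>\ell_{n+1}$, then $|G_k|\le CR_k$ by (\ref{width}). The claim follows from (\ref{bottom}) and (\ref{L1}).

Otherwise $|G_k|\le Cs_n$, and the right endpoint of $I_k^n$ is not calm. Within distance $10\ell_{n+1}$ from this point, the oscillation of $u(s_{n+1})$ exceeds $\rho_{n+1}$. Since the oscillation is $\le2\ve<\sqrt\ve$, we must have $\rho_{n+1}^2=s_{n+1}/T$. By (\ref{Linf}), $\int_{G_k}|\ov u-\bar c|\,dx\ge s_n^2/(CT)$ whenever $|\bar c|\le\ve$. Hence $\ov u^\sharp\ge1/(CT)$ on $G_k$. This gives (\ref{sharp}), because $\delta_k/R_k\le1/T$.

\v
{\bf 5. (Summation).} For $\lambda>0$, consider the indices $k\in{\cal G}$ with $\delta_k/R_k>\lambda$. Let $G$ be a connected component of the union of the corresponding intervals $G_k$. Among these indices with $G_k\subseteq G$, call $j$ the smallest value of $n(k)$. Then $s_j\le|G|$.

At time $s_j$, all the corresponding intervals $I_k^j$ satisfy (\ref{width}). They have disjoint interiors and lie within distance $s_j$ of $G$. The sum of their $R_k$ is therefore $\le C|G|$. Summing over the components and using (\ref{sharp}), we obtain
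$$\sum_{k\in{\cal G},~\delta_k/R_k>\lambda}R_k~\le~C\,\meas\{\ov u^\sharp>\lambda/C\}.$$
An integration over $0<\lambda<1/T$ now yields
$$\sum_{k\in{\cal G}}\delta_k~\le~C\int\min\Big\{\ov u^\sharp,{1\over T}\Big\}\,dx.$$
Together with (\ref{cover}) and (\ref{bad}), this proves (\ref{key}).
\endproof

\begin{remark}{\rm
The solution in part (i) of Theorem~\ref{t:sys} satisfies $\|u(t)-\ov u\|_{\L^1}\le Ct^\alpha$. Combined with (\ref{main}), this shows that $\ov u\in W^{s,1}(\R)$ for all $0<s<\alpha$. After reducing $\ve_1$, by \cite[Theorem 1.1]{CFK} it is the only Glimm--Lax solution with these data.}
\end{remark}

\begin{remark}{\rm
The range $\alpha>1/2$ in part (iii) cannot be enlarged. Consider the decoupled system with flux $f(u)=(u_1^2/2-u_1,\;u_2^2/2+u_2)$, and let $\alpha\le1/2$. Take $\ov u$ as in Proposition~\ref{p:ex} and $a>0$ small. By Theorem~\ref{t:scalar}, the data $(-a\ov u,0)$ lie in $\P_\alpha$ but not in $\TD_\alpha$. The data $(a\ov u,0)$ lie in $\TD_\alpha$. Their maximal function (\ref{shdef}) is the same as that of $(-a\ov u,0)$, hence by part (i) it does not satisfy \W.}
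\end{remark}

\end{document}
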